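# Short proofs of survival and clustering in the host–symbiont models of Bertacchi, Lanchier and Zucca

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertacchi, Lanchier and Zucca studied contact and voter dynamics on a percolation cluster whose sites each carry $N$ individuals. We give short proofs of their two main theorems. Survival for large $N$ follows from one generator inequality, which compares the model with the ordinary contact process on $\mathbb Z$. The proof uses no block construction and no percolation theory, and it gives the sharp condition uniformly over all infinite connected subgraphs of $\mathbb Z^d$. Clustering in two dimensions follows from one test function in the Dirichlet principle.

## 1. Results

Let $G$ be an infinite connected subgraph of $\mathbb Z^d$. Its vertices are called *hosts*, and $B(x,n)$ denotes a ball in its graph metric. In [BLZ], $G$ is the infinite cluster of site percolation with $p>p_c$. Each host has $N$ *slots*. The set of slots is $V=G\times\{1,\dots,N\}$, with projection $\pi:V\to G$.

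Fix $\alpha\ge0$ and $\beta>0$, and put
$$M(x,y)=\alpha\mathbf 1_{\{x=y\}}+\frac{\beta}{\deg x}\mathbf 1_{\{x\sim y\}},\qquad b=\frac\beta{2d}.$$
The rows of $M$ sum to $\alpha+\beta$, the matrix $\deg(x)M(x,y)$ is symmetric, and $M(x,y)\ge b$ when $x\sim y$.

**The invasion model.** An occupied slot empties at rate 1. An empty slot $u$ is filled by each occupied slot $w$ at rate $M(\pi u,\pi w)/N$. The numbers $k_t(x)$ of occupied slots per host therefore have generator
$$Lf(k)=\sum_z k(z)\,[f(k-\mathbf 1_z)-f(k)]+\sum_z\Bigl(1-\frac{k(z)}N\Bigr)(Mk)(z)\,[f(k+\mathbf 1_z)-f(k)].$$
The process is attractive, so from $k_0\equiv N$ it converges in law to its upper invariant measure $\mu$. It *dies out* if $\mu$ is concentrated on $k\equiv0$, and *survives* otherwise. Let $\lambda_c$ be the critical infection rate per neighbour of the ordinary contact process on $\mathbb Z$.

**Theorem A.** *Let $G$ be any infinite connected subgraph of $\mathbb Z^d$.*

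*(a) If $\alpha+\beta\le1$, the process dies out for every $N$.*

*(b) If $\beta/d>2\lambda_c$, it survives for every $N$.*

*(c) If $\alpha+\beta>1$, there is $N_0=N_0(\alpha,\beta,d)$ such that it survives for every $N\ge N_0$. Moreover, $\inf_x\mu(k(x)\ge1)>0$ for these $N$.*

This contains Theorem 1 of [BLZ]. Parts (a) and (b) are its first assertion, since the constant $\beta_c(1)$ there is the total rate $2\lambda_c$. Part (c) contains the other two, which give survival for large $N$ when $\alpha+\beta>1$ and $p$ is close to 1, or when $\alpha+\beta/d>1$ and $p>p_c$.

**The neutral competition model.** Each slot has a type $\xi_t(u)\in\{1,2\}$. Slot $u$ copies the type of slot $w$ at rate
$$q(u,w)=\frac{M(\pi u,\pi w)}{N(\alpha+\beta)}.$$
Initially the types are independent, each equal to 1 with probability $\theta\in(0,1)$.

**Theorem B** (Theorem 2 of [BLZ]). *Let $G$ be the infinite cluster of site percolation with $p>p_c$, and let $N\ge1$. For almost every $G$, the process $\xi_t$ converges in law to a measure $\nu$, and:*

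*(a) if $d=2$, then $\nu=\theta\delta_{\mathbf 1}+(1-\theta)\delta_{\mathbf 2}$, where $\mathbf 1$ and $\mathbf 2$ are the constant configurations;*

*(b) if $d\ge3$, then $\nu(\xi(u)\ne\xi(w))>0$ for all $u\ne w$.*

These are the two results announced in the abstract of [BLZ]. We do not treat its third theorem, on selection when $p=1$.

### Previous proofs

*Survival.* The proof in [BLZ] uses branching random walk estimates, a central limit theorem, a truncation, a path of fully open cubes, and a comparison with dependent oriented percolation. The best later result I know is that of Bertacchi and Zucca [BZ, Corollary 1.4]. They prove survival for large $N$ whenever $\alpha+\beta>1$ and $p>p_c$. Their proof also uses branching random walk estimates, the geometry of the cluster, and oriented percolation. It applies to the smaller process with transmission rate $\beta/2d$ per neighbour, which we do not consider.

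*Clustering.* The proof in [BLZ] shows that two random walks on the planar cluster collide infinitely often, using Gaussian heat kernel bounds and a second moment argument. For bond percolation this collision property is due to Chen and Chen [CC] and to Barlow, Peres and Sousi [BPS].

The simplest previous proof I know is that of Hutchcroft and Peres [HP]. They apply the mass transport principle to a last-collision decomposition, and their result covers all recurrent reversible random graphs. To deduce Theorem B(a) from it, one checks recurrence and reversibility of the rooted cluster, passes to continuous time (see also [AM]), and passes from collisions of hosts to collisions of slots.

### What is new

* Theorem A(c) is proved by a pointwise inequality between two generators, checked in two short cases. As far as I know, the uniformity over all $G$ is also new.
* Theorem B(a) is proved by showing that the diagonal of $V\times V$ has zero capacity per unit area. This uses no transition probability estimates, last-collision decomposition or mass transport. It works directly on slots and needs none of the transfer steps above.

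The arguments for A(a), A(b) and B(b) were already short. We include them, essentially following [BLZ], so that both theorems are proved in full.

### Results used

We use graphical representations and voter duality [L], the Dirichlet principle (stated in Section 3), and the following facts.

* **(F1)** The contact process on $\mathbb Z$, started from one site, survives with positive probability if its infection rate per neighbour is more than twice its recovery rate. Holley and Liggett [HL] prove this by an elementary argument without percolation. This is the only one of the three facts used for A(c), and any finite ratio would do.
* **(F2)** The contact process on $\mathbb Z_+$ with recovery rate 1 and infection rate greater than $\lambda_c$ has a nontrivial upper invariant measure [DG]. This is used only for A(b).
* **(F3)** For $d\ge3$ and $p>p_c$, simple random walk on the infinite cluster is almost surely transient ([GKZ]; the site case is covered by [S]). This is used only for B(b), exactly as in [BLZ].

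## 2. Proof of Theorem A

### Parts (a) and (b)

(a) In the graphical representation, each slot has death marks at rate 1 and incoming arrows at total rate $\alpha+\beta$. Trace the possible ancestors of a slot backwards in time. Their number is dominated by a branching process with death rate 1 and birth rate $\alpha+\beta\le1$, which dies out. So the probability that the slot is occupied at time $t$ tends to 0.

(b) Take a self-avoiding ray $\gamma_0,\gamma_1,\dots$ in $G$. The set $\{i:k_t(\gamma_i)\ge1\}$ loses each of its points at rate at most 1. It gains a missing point $i$ at rate at least $b$ times the number of neighbours of $i$ in the set. Hence it dominates the contact process on $\mathbb Z_+$ with infection rate $b>\lambda_c$, and (F2) applies. ∎

### Part (c)

Let $A_t$ be the contact process on finite subsets of $\mathbb Z$, with infection rate $\lambda$ and recovery rate $\delta$ to be chosen. Its generator is
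$$\Omega f(A)=\sum_{i\in A}\Bigl(\delta\,[f(A\setminus\{i\})-f(A)]+\lambda\sum_{j=i\pm1}[f(A\cup\{j\})-f(A)]\Bigr).$$
We construct a function $H(k,A)$ with $LH\le\Omega H$, where $L$ acts on $k$ and $\Omega$ acts on $A$. This transfers survival from $A_t$ to $k_t$.

Exponential duality functions are classical for branching systems [SU], and duality inequalities for such systems appear in [AS]. The point here is that suitable overlapping weights make the ordinary contact process serve as the dual.

In Steps 1 and 2, all constants depend only on $\alpha,\beta,d$.

**Step 1: the weights.** By reversibility and Cauchy–Schwarz, as in [BZ, Theorem 2.2],
$$M^{2n}(x,x)\ge\frac1{2d}\sum_{y\in B(x,n)}M^n(x,y)^2\ge\frac{(\alpha+\beta)^{2n}}{2d\,(2n+1)^d}.$$
Since $\alpha+\beta>1$, there is $\ell\ge1$ such that $M^\ell(x,x)\ge2$ for all $x$. Put $r=2^{1/\ell}>1$, and fix $\varepsilon\in(0,1)$ so small that
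$$\kappa:=(1-\varepsilon)^2-\frac{1+\varepsilon}{r}>0 .$$

Fix a host $o$ and a self-avoiding ray $o=\gamma_0,\gamma_1,\dots$. For $i\in\mathbb Z$, set $x_i=\gamma_{|i|}$ and define the row vector
$$v_i=c\sum_{n=0}^{\ell-1}r^{-n}M^n(x_i,\cdot).$$
Each host occurs at most twice among the $x_i$, and the column sums of $M^n$ are at most $(\alpha+2d\beta)^n$. We can therefore fix $c>0$ so that
$$\sum_{i\in\mathbb Z}v_i(z)\le\varepsilon\quad\text{for all }z. \tag{1}$$
By telescoping, $r^{-1}v_iM-v_i=c\bigl(\tfrac12M^\ell(x_i,\cdot)-\mathbf 1_{x_i}\bigr)\ge0$. Thus
$$v_iM\ge r\,v_i. \tag{2}$$
Finally, $v_i$ vanishes outside $B(x_i,\ell-1)$, and $M^n(x,z)\ge b^n$ when $x$ and $z$ are at distance $n$. With $a=c\min(1,b/r)^\ell$, this and (2) give
$$v_i\ge a\ \text{ on }B(x_i,\ell-1),\qquad v_iM\ge a\ \text{ on }B(x_i,\ell). \tag{3}$$

**Step 2: the generator inequality.** Set $\lambda=\kappa a/2$ and $\delta=\lambda/3$. Choose $N_0$ so that
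$$2s+\kappa a\le\delta(e^s-1)\quad\text{for all }s\ge a\varepsilon N_0. \tag{4}$$
Define
$$S_i(k)=\langle v_i,k\rangle=\sum_zv_i(z)k(z),\qquad H(k,A)=\exp\Bigl(-\sum_{i\in A}S_i(k)\Bigr).$$

**Claim.** *If $N\ge N_0$, then $LH(k,A)\le\Omega H(k,A)$ for all $k$ and all finite $A$.*

*Proof.* Let $I_i$ be the indicator that $k$ is not identically zero on $B(x_i,\ell)$. Since $x_{i\pm1}\sim x_i$, we have $S_{i\pm1}=0$ whenever $I_i=0$. Hence $1-e^{-S_{i\pm1}}\le I_i$, and
$$\frac{\Omega H}{H}\ge\sum_{i\in A}\bigl[\delta(e^{S_i}-1)-\kappa aI_i\bigr]. \tag{5}$$

Let $g=\sum_{i\in A}v_i$. Then
$$\frac{LH}{H}=\sum_z\Bigl[k(z)\bigl(e^{g(z)}-1\bigr)-\Bigl(1-\frac{k(z)}N\Bigr)(Mk)(z)\bigl(1-e^{-g(z)}\bigr)\Bigr].$$
By (1) we have $0\le g\le\varepsilon<1$, so $e^g-1\le(1+\varepsilon)g$ and $1-e^{-g}\ge(1-\varepsilon)g$. These bounds are linear in $g$, so $LH/H\le\sum_{i\in A}D_i$, where
$$D_i=(1+\varepsilon)S_i-(1-\varepsilon)\sum_zv_i(z)\Bigl(1-\frac{k(z)}N\Bigr)(Mk)(z).$$
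It remains to bound $D_i$ by the $i$th term of (5).

*Case 1: $k\le\varepsilon N$ throughout $B(x_i,\ell-1)$.* By (2) and then (3),
$$D_i\le(1+\varepsilon)\langle v_i,k\rangle-(1-\varepsilon)^2\langle v_iM,k\rangle\le-\kappa\langle v_iM,k\rangle\le-\kappa aI_i .$$

*Case 2: $k(z)>\varepsilon N$ for some $z\in B(x_i,\ell-1)$.* Then $S_i\ge a\varepsilon N$ by (3). So by (4),
$$D_i\le2S_i\le\delta(e^{S_i}-1)-\kappa a .$$

This proves the claim. ∎

**Step 3: integration.** Let $N\ge N_0$, $k_0\equiv N$ and $A_0=\{0\}$. Put $\psi_t(A)=\mathbb E\,H(k_t,A)$. Each $H(\cdot,A)$ is a local function, so the claim gives
$$\partial_t\psi_t(A)=\mathbb E\,LH(k_t,A)\le\Omega\psi_t(A).$$
By Dynkin's formula, $(\psi_{t-s}(A_s))_{0\le s\le t}$ is a local submartingale. It takes values in $[0,1]$, so it is a submartingale. Comparing $s=0$ with $s=t$ gives
$$\mathbb E\,e^{-S_0(k_t)}\le\mathbb E\,H(k_0,A_t)\le1-(1-e^{-a})\,\mathbb P(A_t\ne\emptyset).$$
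Since $\lambda/\delta=3$, (F1) gives $\mathbb P(A_t\neq\emptyset)\ge\sigma$ for all $t$, where $\sigma>0$ is an absolute constant. Letting $t\to\infty$, we obtain
$$\mu\bigl(k\not\equiv0\text{ on }B(o,\ell-1)\bigr)\ge\int(1-e^{-S_0})\,d\mu\ge(1-e^{-a})\,\sigma. \tag{6}$$
So the process survives.

For the last assertion of (c), put $\rho(x)=\mu(k(x)\ge1)$. Under $\mu$, the mean death and birth rates at $x$ are equal. Hence for $y\sim x$,
$$N\rho(x)\ge\int k(x)\,d\mu\ge b\,\mu\bigl(k(x)=0,\ k(y)\ge1\bigr)\ge b\,(\rho(y)-\rho(x)),$$
that is, $\rho(x)\ge b\rho(y)/(N+b)$. By (6), some $y\in B(o,\ell-1)$ has $\rho(y)\ge(1-e^{-a})\sigma(2\ell)^{-d}$. Following a shortest path from $y$ to $o$ gives a positive lower bound on $\rho(o)$ that does not depend on $o$. ∎

## 3. Proof of Theorem B

The Markov kernel $q$ on $V$ is irreducible. It is reversible with respect to $m(u)=\deg\pi u$, and $1\le m\le2d$. Let $h(u,w)$ be the probability that two independent rate-one $q$-walks started at $u$ and $w$ never meet. In particular, $h(u,u)=0$.

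By voter duality [L, Chapter V], the ancestral lines of slots are coalescing $q$-walks. Thus for finite $U\subset V$,
$$\mathbb P(\xi_t\equiv1\text{ on }U)=\mathbb E\,\theta^{n_t},$$
where $n_t$ is the number of distinct walks from $U$ at time $t$. Since $n_t$ is nonincreasing, $\xi_t$ converges in law. Its limit $\nu$ satisfies
$$\nu(\xi(u)=1)=\theta,\qquad\nu(\xi(u)\ne\xi(w))=2\theta(1-\theta)\,h(u,w). \tag{7}$$

Observe the two walks at the rings of their clocks. This gives the *pair chain* on $V\times V$, which chooses a coordinate by a fair coin and moves it according to $q$. It is reversible with respect to $m\otimes m$. The probability that it never returns to the diagonal, starting from $(u,u)$, is
$$e(u)=\sum_wq(u,w)\,h(u,w). \tag{8}$$

### Part (a)

We use the Dirichlet principle in the following form [LP, Chapter 2]. Consider an irreducible chain on an infinite, locally finite graph, with kernel $P$ and reversible measure $\mathsf m$. If $K$ is finite and $F$ is a finitely supported function equal to 1 on $K$, then
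$$\sum_{z\in K}\mathsf m(z)\,\mathbb P_z(\text{no return to }K)\le\sum_{\{z,z'\}}\mathsf m(z)P(z,z')\bigl(F(z)-F(z')\bigr)^2. \tag{9}$$

For a function $f$ on a lattice, let $\mathcal D(f)$ be the sum of its squared increments over all lattice edges. Let $f:\mathbb Z^2\to\mathbb R$ be finitely supported with $f(0)=1$. Let $\Lambda\subset\mathbb Z^2$ be a square with edge boundary $\partial\Lambda$. On $\mathbb Z^2\times\mathbb Z^2$, define
$$\Phi(x,y)=\mathbf 1_\Lambda(x)\,f(y-x).$$
Steps of $y$ contribute $|\Lambda|\mathcal D(f)$ to $\mathcal D(\Phi)$. Steps of $x$ inside $\Lambda$ contribute at most the same amount. Steps of $x$ across $\partial\Lambda$ contribute $|\partial\Lambda|\,\|f\|_2^2$.

Apply (9) to the pair chain, with
$$K=\{(u,u):\pi u\in\Lambda\},\qquad F(u,w)=\Phi(\pi u,\pi w).$$
On the left of (9), $m\otimes m\ge1$, and a chain that never returns to the diagonal never returns to $K$. On the right, moves within a host do not change $F$. Above each edge of $\mathbb Z^2\times\mathbb Z^2$ lie at most $N^3$ edges of the pair chain, each of weight at most 16. Therefore
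$$\sum_{x\in\Lambda}\bar e(x)\le16N^3\bigl(2|\Lambda|\,\mathcal D(f)+|\partial\Lambda|\,\|f\|_2^2\bigr), \tag{10}$$
where $\bar e(x)=\sum_{u:\pi u=x}e(u)$ for $x\in G$, and $\bar e(x)=0$ otherwise.

Now take the expectation $\mathbf E$ over $G$. By translation invariance, $\mathbf E\,\bar e(x)$ does not depend on $x$. Dividing (10) by $|\Lambda|$ and letting the square grow gives
$$\mathbf E\,\bar e(0)\le32N^3\,\mathcal D(f).$$
Take
$$f(x)=\Bigl(1-\frac{\log(1+|x|_\infty)}{\log R}\Bigr)_+ .$$
Then $\mathcal D(f)\le C\sum_{1\le j\le R}j\,(j\log R)^{-2}$, which tends to 0 as $R\to\infty$. So almost surely $e\equiv0$.

By (8) and (7), any two slots with $q(u,w)>0$ then agree $\nu$-almost surely. Since $q$ is irreducible, $\nu$ is concentrated on the two constant configurations. Their weights are $\theta$ and $1-\theta$ by (7). ∎

### Part (b)

Let $p_t$ be the transition function of the rate-one $q$-walk. The projection of this walk to $G$ is simple random walk at rate $\beta/(\alpha+\beta)$, so the walk is transient by (F3). By reversibility, the expected time that two independent walks from $u$ spend together is
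$$\int_0^\infty\sum_wp_t(u,w)^2\,dt\le2d\int_0^\infty p_{2t}(u,u)\,dt<\infty .$$
If $h$ vanished identically, the pair chain would visit the diagonal infinitely often. Its holding times are independent exponentials of rate 2, so the time spent together would be infinite. Hence $h\not\equiv0$.

By (7), the condition $h(u,w)=0$ defines an equivalence relation on $V$. Suppose that some class $U$ has at least two elements. Given $u\in U$, choose $w\in U\setminus\{u\}$. Conditioning on the first step of the pair chain gives
$$0=h(u,w)\ge\tfrac12\,q(u,u')\,h(u',w)\quad\text{for all }u'.$$
So $U$ contains every $q$-neighbour of each of its elements, and therefore $U=V$. This contradicts $h\not\equiv0$. Thus $h(u,w)>0$ for all $u\ne w$, and (7) completes the proof. ∎
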